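\documentclass[aps,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\begin{document}

\title{Complete breaking of long fluctuating strings in a (2+1)D Rydberg atom array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In two spatial dimensions, the flux string between distant charges can take exponentially many shapes. Gonz\'alez-Cuadra \emph{et al.} saw such strings break in a Kagome array of Rydberg atoms, with six shapes in equilibrium and with straight strings of three and five atoms in real time. Here we prove that both phenomena can be realized at arbitrary length, with all minimal shapes taking part and with probability close to one. We use the Rydberg Hamiltonian with a uniform drive, local detunings and untruncated van der Waals interactions, on a honeycomb lattice with a chain of atoms on each edge. The ground state can be tuned from the broken string to the equal superposition of all strings while the gap remains inverse polynomial. A static quench then breaks this superposition in a number of Rabi periods linear in its length, whereas all orthogonal superpositions are dark. No plaquette term is needed. On the weakly driven Kagome array itself, we show that a single string can be broken in linear time, but that no static detuning pattern breaks the equal superposition of long strings. The results are analytical, and require the chain length and the ratio of interaction to drive to grow polynomially with the separation.
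\end{abstract}

\maketitle

Confined charges are tied together by a string of electric flux, which can break by creating a pair of particles that screen them. On a line this string has only one shape. In the plane it can be a superposition of exponentially many, and its fate depends on how they interfere.

Gonz\'alez-Cuadra \emph{et al.}~\cite{GC} observed string breaking in a (2+1)D U(1) lattice gauge theory (LGT) encoded in a Kagome Rydberg array, in parallel with experiments on superconducting qubits~\cite{Cochran} and ion chains~\cite{De}. Their quenches broke straight strings spanning $d=2$ and $3$ cells, through a process of order $2d-1$ in the Rabi frequency. They named superpositions of strings and larger scales as the next goals. Tian \emph{et al.}~\cite{Tian} then found that, deep in the confined regime and without a plaquette term, minimal strings break as they would in one dimension. Plaquette terms have since been implemented digitally~\cite{Joshi}, and rough strings have been found numerically in a triangular array for separations up to nine cells~\cite{Bombieri}. Closest to this work, Tsui \emph{et al.}~\cite{Tsui} watched resonantly moving charges draw strings through a Kagome array of 75 atoms, and described them by a hopping model in a linear potential. We know of no result that controls the breaking of a fluctuating string at arbitrary length in the atomic Hamiltonian.

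Here we provide one. There are two obstacles. The interaction tails give different shapes different energies, and a charge that retracts a string scatters wherever two routes separate. We remove the first by a change of geometry, and the second by exact impedance matching with local detunings. We also prove that the first obstacle cannot be removed by static detunings on the weakly driven Kagome array. All proofs are given in Methods. Throughout, $C$ and $c$ denote positive absolute constants, and $\varepsilon>0$ is smaller than a suitable absolute constant.

\section*{Fluctuating strings in a Rydberg array}

\paragraph{The array.}
Take a honeycomb lattice with edges directed along $(1,0)$ and $(1/2,\pm\sqrt3/2)$, which we call horizontal, up and down. For an odd integer $k$, give each edge the length $k-1+2/\sqrt3$ and center on it $k$ atoms with unit spacing. The atoms around a junction then also have unit spacing, and $k=1$ is the Kagome lattice.

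We keep the edges of all directed paths that start with a given horizontal edge, take $d_0$ up and $d_1$ down steps, and end with a horizontal edge. We write $d=d_0+d_1\ge1$. Removing the very first and the very last atom creates two static charges, as in Ref.~\cite{GC}. The remaining $N\le Cd^2k$ atoms, at positions ${\bf r}_\ell$, evolve under
\begin{equation}\label{H}
H=\frac{\Omega}{2}\sum_\ell X_\ell-\sum_\ell\delta_\ell n_\ell+\sum_{\ell<\ell'}V_{\ell\ell'}n_\ell n_{\ell'},
\qquad V_{\ell\ell'}=\frac{V}{|{\bf r}_\ell-{\bf r}_{\ell'}|^6},
\end{equation}
where $X_\ell$ flips atom $\ell$, $n_\ell$ is its Rydberg occupation, and $\hbar=1$.

\paragraph{From atoms to charges and strings.}
Each atom is a directed link of a finer lattice, whose sites are the junctions and the midpoints between consecutive atoms of an edge. Let $x_+$ and $x_-$ be the first and last sites, next to the static charges. The \emph{level} $j(x)$ of a site is the number of links on any directed path from $x_+$ to $x$, and a link has the level of its endpoint. The length of a string is $L=j(x_-)=(2d+1)k-2$.

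Let $\ket{\rm b}$ be the product state in which exactly the atoms of even level are excited. The electric flux $f_\ell\in\{0,1\}$ equals one if atom $\ell$ is flipped relative to $\ket{\rm b}$. If $I_x$ and $O_x$ are the fluxes into and out of $x$, Gauss's law reads
\begin{equation}
O_x-I_x=Q_x+\delta_{x,x_+}-\delta_{x,x_-},\qquad Q_x=(-1)^{j(x)}\Big(\sum_{\ell\ni x}n_\ell-1\Big).
\end{equation}
The drive is the gauge--matter coupling, since it changes $f_\ell$ together with the dynamical charges $Q_x$ at the ends of $\ell$. This is the encoding of Refs.~\cite{Surace,GC}, with doubly occupied sites also counted as charges, as in Ref.~\cite{Tsui}.

A directed path $\gamma$ from $x_+$ defines a state $\ket\gamma$ with flux on $\gamma$ only. We write $|\gamma|$ for its length and $x(\gamma)$ for its last site. The empty path is the broken string $\ket{\rm b}$, in which both static charges are screened. The $M=\binom{d}{d_0}$ paths that reach $x_-$ are the unbroken strings, and their equal superposition is
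\begin{equation}
\ket{\rm S}=M^{-1/2}\sum_{|\gamma|=L}\ket\gamma .
\end{equation}
Every other path describes a pair, with one member at $x_-$ and the other at $x(\gamma)$.

\paragraph{The tree of strings.}
The paths form a tree with root $\ket{\rm b}$, in which $\gamma\sim\gamma'$ if one path extends the other by a link. For a potential $u$ on the sites, define
\begin{equation}\label{Hu}
H_u\ket\gamma=\frac\Omega2\sum_{\gamma'\sim\gamma}\ket{\gamma'}+u(x(\gamma))\ket\gamma .
\end{equation}
A term $\sigma j(x)$ in $u$ is a string tension $\sigma$. Hopping models of this kind are familiar approximations for holes in antiferromagnets~\cite{BR} and for facilitated Rydberg atoms~\cite{Ostmann,Tsui}. Our first result bounds the error with all interactions included.

\medskip\noindent\textbf{Result 1.} \emph{Let $k\ge C\sqrt d$ and $V=\sqrt d\,k^4\,\Omega$. For every $u$ with $|u|\le V/200$ there are detunings $\delta_\ell$ and a unitary $W$ such that, up to an additive constant in $H$,}
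\begin{equation}\label{red}
\|W^\dagger HW-H_u\oplus H'\|\le\xi\equiv C\,\Omega\,d^{3/2}k^{-3},\qquad \|W-1\|\le C\sqrt d\,k^{-7/2}.
\end{equation}
\emph{Here $H'\ge V/10$ acts on the configurations that are not paths.}
\medskip

The key is that two routes merging at a junction are mirror images. They shift the atoms of the next edge equally, so one detuning per atom compensates both. The remaining dependence on shape comes from distances of order $k$ or more, and its leading part cancels along the string. Atom chains with adjusted detunings were used to control tails in classical ground-state problems in Ref.~\cite{Pichler}. We keep $V=\sqrt d\,k^4\Omega$ in the next two sections.

\section*{String breaking in equilibrium}

We first show that $\ket{\rm S}$ arises as a ground state. Set $\beta=\sqrt L/\varepsilon$.

\medskip\noindent\textbf{Result 2.} \emph{Let $k\ge d^{7/2}\varepsilon^{-3}$. There is an explicit detuning pattern, continuous in two parameters $w_{\rm b},w_{\rm s}\in[1,\beta]$, for which $H$ has a unique ground state and a gap of at least $c\,\varepsilon^2\Omega/L^2$. The ground state is within $C\varepsilon$ in norm of}
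\begin{equation}\label{gs}
\frac{w_{\rm b}\ket{\rm b}-w_{\rm s}\ket{\rm S}+\sqrt{L-1}\,\ket{\rm p}}{\sqrt{w_{\rm b}^2+w_{\rm s}^2+L-1}},
\end{equation}
\emph{where $\ket{\rm p}$ is a fixed normalized superposition of partly retracted strings.}
\medskip

At $(w_{\rm b},w_{\rm s})=(\beta,1)$ the ground state is the broken string, and at $(1,\beta)$ it is $\ket{\rm S}$, each with fidelity at least $1-C\varepsilon^2$. The gap is inverse polynomial all the way between them. For $d_0=d_1$, the number of up steps in the first half of $\ket{\rm S}$ is hypergeometric with variance $d^2/[16(d-1)]$, so the string is of order $\sqrt d$ cells wide. These fluctuations come from virtual retraction and regrowth, and differ from the logarithmic roughening of Ref.~\cite{Bombieri}. The pattern has no tension along the edges. The tension is switched on by the quench, to which we now turn.

\section*{String breaking dynamics}

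After the quench, the potential is a uniform tension $\sigma=\Omega/4L$, modified in two places. Barriers next to $x_\pm$ make the broken and unbroken strings long-lived, a device known from state transfer in spin chains~\cite{Lorenzo,Lippner}. Three sites after each branching cancel the scattering from that junction. To scan the resonance, we add a further tension $\Delta/L$, with $|\Delta|\le\Omega$.

\medskip\noindent\textbf{Result 3.} \emph{Let $k\ge d^{5/4}\varepsilon^{-3/2}$. There are an explicit static detuning pattern and a coupling $J$, with $c\,\varepsilon^2\Omega/L\le|J|\le C\varepsilon^2\Omega/L$, such that the following holds. For every normalized superposition $\ket\phi$ of unbroken strings and all $t\ge0$, the probability $p_{\rm b}(t)=|\bra{\rm b}e^{-iHt}\ket\phi|^2$ obeys}
\begin{equation}\label{rabi}
\left|\sqrt{p_{\rm b}(t)}-|\braket{{\rm S}|\phi}|\,\frac{|J|}{\omega}\,|\sin\omega t|\right|\le C\varepsilon(1+\omega t),
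\qquad \omega=\sqrt{J^2+\Delta^2/4}.
\end{equation}
\emph{For $\Delta=0$, the evolution exchanges $\ket{\rm S}$ and $\ket{\rm b}$ with probability at least $1-C\varepsilon^2$ at the time}
\begin{equation}
T=\frac{\pi}{2|J|}\le\frac{CL}{\varepsilon^2\Omega}.
\end{equation}

The resonance of Ref.~\cite{GC} thus has a counterpart of nearly full contrast for every $(d_0,d_1)$, with a known position and line shape. Started from the product state $\ket{\rm b}$, the same quench prepares $\ket{\rm S}$.

The process is two-dimensional in a measurable sense, because it depends on the relative phases of all $M$ shapes. Up to the stated error, a string of definite shape breaks completely with probability at most $1/M$, and a superposition orthogonal to $\ket{\rm S}$ does not reach $\ket{\rm b}$ at all. A dependence on the relative phase of two strings was seen in the string fluctuations of Ref.~\cite{John}. There is no conflict with Ref.~\cite{Tian}, whose reduction to one dimension assumes a tension much larger than the drive.

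The linear time is optimal for a single moving charge. Let $\hat\jmath\ket\gamma=|\gamma|\ket\gamma$. Each path has at most two extensions, so the operator that adds a link has norm at most $\sqrt2$. Hence $\|[H_u,\hat\jmath]\|\le\sqrt2\,\Omega$ for any $u$, even one that depends on time. Reaching $p_{\rm b}\ge1/2$ lowers $\langle\hat\jmath\rangle$ by at least $L/2$, which under $H_u$ takes a time of at least $L/(2\sqrt2\,\Omega)$.

\section*{Strings on the Kagome array}

We finally return to $k=1$ and $L=2d-1$, with $V/\Omega$ free. We allow any further Kagome atoms around the strings, counted in $N$ and in the same basis state for $\ket{\rm b}$ and every $\ket\gamma$. This covers the geometry of Ref.~\cite{GC}.

\medskip\noindent\textbf{Result 4.} \emph{(i) Let $d\ge3$ and $V/\Omega\ge LN\varepsilon^{-3}$. For each single string there is a static detuning pattern that breaks it with probability at least $1-C\varepsilon^2$ in a time at most $CL/(\varepsilon^2\Omega)$.}

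\emph{(ii) Let $d_0=d_1$. For every static detuning pattern and every time,}
\begin{equation}\label{nogo}
|\bra{\rm b}e^{-iHt}\ket{\rm S}|^2\le C\left[d^{-1/2}+(N\Omega/V)^2\right].
\end{equation}

At weak drive, the Kagome array therefore supports fast and complete breaking of any one shape, but not of their equal superposition. The reason is an interaction between neighboring deformations of the string, which no one-atom term can cancel.

\section*{Discussion and Outlook}

We have shown that the Hamiltonian of Ref.~\cite{GC}, with different atom positions and site-resolved detunings, produces and completely breaks fluctuating strings of any length. The statements concern the full many-body state.

They are statements about a closed system, and we report no experiment or simulation. The string energy $\sigma L$ is of order $\Omega$, and the pair is created at one end of the string. Times are linear in $L$ in units of $1/\Omega$. In units of $1/V$, the smallest $k$ allowed by Result~3 gives $T=O(d^{31/4})$ at fixed $\varepsilon$. That result tolerates any perturbation of norm $O(\varepsilon|J|)$, which is far below present noise from atomic motion. We have not optimized the exponents. It remains open whether a fixed $k$ and a fixed $V/\Omega$ suffice when only local observables are required.

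\section*{Methods}

\subsection*{Choice of detunings}

Let $n^0_\ell$ be the occupations in $\ket{\rm b}$ and $s_\ell=1-2n^0_\ell$, so that $n_\ell=n^0_\ell+s_\ell f_\ell$. The signs $s_\ell$ alternate along directed paths. Up to a constant, the diagonal part of $H$ is
\begin{equation}
E(f)=\sum_\ell h_\ell f_\ell+\sum_{\ell<\ell'}s_\ell s_{\ell'}V_{\ell\ell'}f_\ell f_{\ell'},
\qquad h_\ell=s_\ell\Big(\sum_{\ell'\ne\ell}V_{\ell\ell'}n^0_{\ell'}-\delta_\ell\Big).
\end{equation}
Choosing the detunings is the same as choosing the $h_\ell$.

Call two atoms \emph{near} if they lie on one edge or on two edges that share a junction, and \emph{far} otherwise. A near pair is $m$ steps apart if the shortest route between its atoms passes through $m$ sites. Either one atom precedes the other on a directed path, or they are \emph{siblings}, on two edges that both enter or both leave a junction.

Let $A_m(\ell)$ be the set of near atoms that precede $\ell$ by $m$ steps. It has at most two elements. If it has two, they are mirror images about the edge of $\ell$. All its elements thus have the same interaction $V_m(\ell)$ with $\ell$, and we set $V_m(\ell)=0$ if it is empty. For a link $\ell$ from $x$ to $x'$ we choose
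\begin{equation}\label{h}
h_\ell=-\sum_{m\ge1}(-1)^mV_m(\ell)+U(x')-U(x),
\end{equation}
where $U$, with $|U|\le V/100$, is fixed below. Put $D_x=I_x-O_x+\delta_{x,x_+}$. After adding the constant $U(x_+)$,
\begin{equation}\label{E}
E=\sum_{\ell,m}(-1)^mV_m(\ell)f_\ell\Big(\sum_{\ell'\in A_m(\ell)}f_{\ell'}-1\Big)+E_{\rm sib}+\sum_xU(x)D_x+E_{\rm far},
\end{equation}
where $E_{\rm sib}$ and $E_{\rm far}$ collect the sibling and far pairs.

A path through $\ell$ contains exactly one atom of each nonempty $A_m(\ell)$, and no path contains two siblings. Therefore
\begin{equation}\label{Epath}
E(\gamma)=U(x(\gamma))+E_{\rm far}(\gamma).
\end{equation}
Far atoms are at least $k$ apart, and a disc of radius $rk$ with $r\ge1$ contains $O(r^2k)$ atoms. For $k\ge C\sqrt d$, every configuration thus has $|E_{\rm far}|\le CNVk^{-5}\le V/200$.

\subsection*{Energy gap above the paths}

Let $\nu=\sum_x\max(-D_x,0)$. Since $\sum_xD_x=1$, we have $\sum_x|D_x|=2\nu+1$. If $\nu=0$, then $f$ is a unit flow from $x_+$ to one site in an acyclic graph, and hence a path. All other configurations have $\nu\ge1$.

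The terms of Eq.~\eqref{E} with $m=1$, including siblings, contribute at each site $x\ne x_+$
\begin{equation}
V\left[O_x(1-I_x)+\binom{O_x}{2}+\binom{I_x}{2}\right]=\frac V2D_x(D_x-1)\ge V\max(-D_x,0).
\end{equation}
At $x_+$ there is no such term and $D_{x_+}\ge0$. Their total is therefore at least $\nu V$.

Now let $m\ge2$. A term $(\ell,m)$ in the first sum of Eq.~\eqref{E} has modulus at most $V_m(\ell)$. It vanishes if $D_x=0$ on all sites between $\ell$ and $A_m(\ell)$, because a unit of flux on $\ell$ then comes from exactly one atom of $A_m(\ell)$. A sibling term also vanishes if $D_x=0$ between its atoms, because two units of flux cannot share the third link of the junction. Each nonzero term can thus be assigned to its own near pair, whose route passes through a site with $D_x\ne0$.

At most $3m$ near pairs that are $m$ steps apart have a route through a given site. Edges meet at $120^\circ$, so such atoms are at distance at least $\sqrt3\,m/2$. Each site with $D_x\neq0$ is therefore assigned at most
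\begin{equation}
V\sum_{m\ge2}3m\,\frac{64}{27m^6}=\frac{64}{9}\,[\zeta(5)-1]\,V<0.27\,V.
\end{equation}
For $\nu\ge1$ we conclude that
\begin{equation}\label{gap}
E\ge\nu V-(2\nu+1)(0.27+0.01)V-0.005\,V>0.15\,V.
\end{equation}
Paths, in contrast, have $|E|\le0.015\,V$.

\subsection*{Independence of the string shape}

We show that $E_{\rm far}(\gamma)$ depends only on $x(\gamma)$, up to $CVdk^{-7}$. Divide $\gamma$ into its straight segments $\mu=1,\dots,q$, with endpoints ${\bf z}_{\mu-1}$ and ${\bf z}_\mu$. We may assume $q\ge3$, since otherwise $E_{\rm far}=0$. Let $\tau_\mu$ be the sign $s_\ell$ of the last atom of segment $\mu$, and let $\tau_0=-1$. The first atom of segment $\mu$ then has sign $-\tau_{\mu-1}$.

For values $g_i=g({\bf r}_i)$ of a smooth function on the $r\le k$ atoms of a segment,
\begin{equation}
\sum_{i=1}^rs_ig_i=\tfrac12(s_1g_1+s_rg_r)+\tfrac12\sum_{i<r}s_i(g_i-g_{i+1}).
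\end{equation}
Pairing consecutive terms turns the last sum into second differences, with at most one first difference left over. The end atoms are within unit distance of the endpoints, so
\begin{equation}\label{abel}
\sum_is_ig_i=\tfrac12\left[\tau_\mu g({\bf z}_\mu)-\tau_{\mu-1}g({\bf z}_{\mu-1})\right]+O\!\left(\sup|\nabla g|+k\sup|\nabla\nabla g|\right),
\end{equation}
with the suprema taken on the segment.

Segments $\mu$ and $\lambda\ge\mu+2$ are at least $ck(\lambda-\mu)$ apart, because the path is directed. Apply Eq.~\eqref{abel} in both arguments of the interaction, and set $G_{\mu,\lambda}=\tau_\mu\tau_\lambda V|{\bf z}_\mu-{\bf z}_\lambda|^{-6}$. The two segments interact with energy
\begin{equation}
\tfrac14\left(G_{\mu,\lambda}-G_{\mu-1,\lambda}-G_{\mu,\lambda-1}+G_{\mu-1,\lambda-1}\right)+O\!\left(Vk^{-7}(\lambda-\mu)^{-7}\right).
\end{equation}
The sum over $\mu$ and $\lambda$ telescopes:
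\begin{equation}
E_{\rm far}(\gamma)=\frac14\Big[\sum_{\lambda=3}^q\left(G_{\lambda-2,\lambda}-G_{\lambda-2,\lambda-1}\right)+G_{0,2}-G_{0,q}\Big]+O(Vdk^{-7}).
\end{equation}
Consecutive segments always meet at $120^\circ$, and their lengths and signs are fixed by $|\gamma|$. The term $G_{0,q}$ is fixed by $x(\gamma)$. The bracket is thus the same for all paths ending at the same site, as claimed.

For each site $x$ we pick one path $\gamma_x$ ending there and set $U(x)=u(x)-E_{\rm far}(\gamma_x)$. Then $|U|\le V/100$, and Eq.~\eqref{Epath} gives
\begin{equation}\label{diag}
|E(\gamma)-u(x(\gamma))|\le CVdk^{-7}.
\end{equation}

\subsection*{Effective Hamiltonian}

Write $H=H_0+B+B^\dagger$ with $H_0=H_P\oplus H'$. Here $H_P$ is the block on the paths, and $B$ maps paths to other configurations. Two paths differ by one flip exactly when they are adjacent in the tree, so Eq.~\eqref{diag} gives $\|H_P-H_u\|\le CVdk^{-7}$. The drive has norm $N\Omega/2\le V/100$ for $k\ge C\sqrt d$. By Eq.~\eqref{gap}, $H'\ge0.14V$, while $H_P\le0.03V$.

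A column of $B$ has at most $N$ nonzero entries, each equal to $\Omega/2$. A row has at most $10$, because paths that differ by at most two flips are within distance two in the tree. The Schur test gives $\|B\|\le C\Omega\sqrt N$.

We now perform one Schrieffer--Wolff step~\cite{SW}. Let
\begin{equation}
Y=-\int_0^\infty e^{-sH'}Be^{sH_P}ds,\qquad \Sigma=Y-Y^\dagger,\qquad W=e^\Sigma.
\end{equation}
Then $\|\Sigma\|\le10\|B\|/V$ and $[H_0,\Sigma]=-B-B^\dagger$. With $F(s)=e^{-s\Sigma}(B+B^\dagger)e^{s\Sigma}$,
\begin{equation}\label{sw}
\|W^\dagger HW-H_0\|=\Big\|\int_0^1[F(1)-F(s)]\,ds\Big\|\le\|B\|\,\|\Sigma\|\le \frac{CN\Omega^2}{V}.
\end{equation}
For $V=\sqrt d\,k^4\Omega$, both $N\Omega^2/V$ and $Vdk^{-7}$ are $O(\Omega d^{3/2}k^{-3})$, and $\|W-1\|\le\|\Sigma\|\le C\sqrt d\,k^{-7/2}$. This proves Result~1.

\subsection*{Ground state and gap}

From now on $\kappa=\Omega/2$. Let $P(\gamma)$ be the fraction of the $M$ strings that begin with $\gamma$. It sums to one on each level. It changes only when $\gamma$ enters an up or down edge, where it is multiplied by the fraction $p$ of the remaining steps that have this direction. The factor $p$ depends only on the edge, and $p\ge1/d$.

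We use a construction of Rokhsar--Kivelson type~\cite{RK}. Let $w_0=w_{\rm b}$, $w_L=w_{\rm s}$, and $w_j=1$ otherwise, and define
\begin{equation}
\psi(\gamma)=(-1)^{|\gamma|}w_{|\gamma|}\sqrt{P(\gamma)},\qquad
u(x(\gamma))=\kappa\sum_{\gamma'\sim\gamma}\left|\frac{\psi(\gamma')}{\psi(\gamma)}\right|.
\end{equation}
This defines a function of the site alone. Indeed, each ratio depends only on the link added or removed, and it equals one for both links entering a merging junction. Since $L$ is odd, $\psi$ is proportional to the state \eqref{gs}. For any function $\varphi$ on the tree,
\begin{equation}\label{dir}
\bra{\varphi\psi}H_u\ket{\varphi\psi}=\kappa\sum_{\gamma\ne\emptyset}|\psi(\gamma)\psi(\gamma^-)|\,|\varphi(\gamma)-\varphi(\gamma^-)|^2
\ge\kappa\sum_{\gamma\ne\emptyset}P(\gamma)\,|\varphi(\gamma)-\varphi(\gamma^-)|^2,
\end{equation}
where $\gamma^-$ is the parent of $\gamma$. Hence $\psi$ is a ground state of energy zero.

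The gap follows from the path method~\cite{DS}. If $\varphi\psi$ is orthogonal to $\psi$, then $\|\varphi\psi\|^2\le\sum_\gamma\psi(\gamma)^2|\varphi(\gamma)-\varphi(\emptyset)|^2$. Write each difference as a sum of at most $L$ steps and apply the Cauchy--Schwarz inequality. A path $\gamma$ and its descendants have total weight $\sum\psi^2\le(L+w_{\rm s}^2)P(\gamma)$, so
\begin{equation}
\|\varphi\psi\|^2\le L(L+w_{\rm s}^2)\sum_{\gamma\ne\emptyset}P(\gamma)\,|\varphi(\gamma)-\varphi(\gamma^-)|^2 .
\end{equation}
Comparison with Eq.~\eqref{dir} shows that the gap of $H_u$ is at least $\Gamma=\kappa/(2L\beta^2)=\varepsilon^2\Omega/4L^2$.

For $k\ge d^{7/2}\varepsilon^{-3}$ we have $|u|\le C\Omega(\beta+d)\le V/200$, so Result~1 applies. Moreover, $\xi/\Gamma\le Cd^{7/2}/(k\varepsilon^2)\le C\varepsilon$ and $\|W-1\|\le C\varepsilon$. A perturbation of norm $\xi\ll\Gamma$ lowers the gap by at most $2\xi$ and moves the ground state by at most $C\xi/\Gamma$. This proves Result~2.

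\subsection*{Resonance on a chain}

We first construct two solutions of the recursion
\begin{equation}\label{rec}
y_{j-1}+v_jy_j+y_{j+1}=0,\qquad 1\le j\le L-1.
\end{equation}
Take $v_j=(1+j/L)/2$ for $3\le j\le L-2$, and $v_1=v_{L-1}=\beta$. The value $v_2=\pm1$ is chosen below.

Solutions neither grow nor decay between the barriers. Step $j$ of Eq.~\eqref{rec} preserves the form $y^2+y'^2+v_jyy'$ of two consecutive amplitudes $y,y'$. For $|v_j|\le1$ this form lies between $\frac12$ and $\frac32$ times $y^2+y'^2$, and is at least $|yy'|$. Replacing $v_j$ by $v_{j+1}$ thus changes its logarithm by at most $|v_{j+1}-v_j|$. Over the steps $3\le j\le L-2$, the sum $y^2+y'^2$ changes by a factor of at most $3\sqrt e<5$ in either direction.

Let $a$ be the solution with $a_L=0$, $a_{L-1}=-1/\beta$ and $a_{L-2}=1$. Then $1/5\le a_2^2+a_3^2\le10$. Choose the sign of $v_2$ so that $|a_1|=|a_2|+|a_3|$. Since $a_0=-\beta a_1-a_2$, this ensures $c\beta\le|a_0|\le C\beta$.

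Let $a'$ be the solution with $a'_0=0$, $a'_1=-1/\beta$ and $a'_2=1$. Both solutions are bounded by $C$ on $1\le j\le L-1$. The Wronskian $a'_{j+1}a_j-a'_ja_{j+1}$ is constant, and its values at $j=0$ and $j=L-1$ give $a'_L=a_0$.

The solutions $y^{\rm b}=a/a_0$ and $y^{\rm s}=a'/a_0$ therefore satisfy
\begin{equation}\label{ends}
y^{\rm b}_0=y^{\rm s}_L=1,\qquad y^{\rm b}_L=y^{\rm s}_0=0,\qquad
\kappa y^{\rm b}_{L-1}=\kappa y^{\rm s}_1=-\frac{\kappa}{\beta a_0}\equiv J,
\end{equation}
and they are $O(1/\beta)$ for $1\le j\le L-1$. As $\beta^2=L/\varepsilon^2$, the coupling $J$ has the size stated in Result~3. We complete the potential by setting $v_0=-y^{\rm b}_1$ and $v_L=-y^{\rm s}_{L-1}$.

\subsection*{Matching at the junctions}

Set $u(x)=\kappa v_{j(x)}$, with the following exception. Consider an up or down edge that leaves a junction of level $j$ and has branching factor $p=\rho^2$. On its next three sites, which are interior to the edge since $k\ge5$, let $u/\kappa$ equal
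\begin{equation}\label{match}
\tilde v_{j+1}=\frac1{\rho^2}\Big(v_{j+1}-\frac{1-\rho}{v_{j+2}}\Big),\qquad
\tilde v_{j+2}=\rho\,v_{j+2},\qquad
\tilde v_{j+3}=v_{j+3}+\frac{1-\rho}{\rho\,v_{j+2}} .
\end{equation}
Lift a solution $y$ of Eq.~\eqref{rec} to the tree by $\Psi_y(\gamma)=\sqrt{P(\gamma)}\,\tilde y_{|\gamma|}$. Here $\tilde y=y$, except on the first two of these three sites, where
\begin{equation}
\tilde y_{j+1}=\rho\,y_{j+1},\qquad \tilde y_{j+2}=-\frac{y_{j+1}+y_{j+3}/\rho}{v_{j+2}} .
\end{equation}

We claim that $H_u\Psi_y$ vanishes on all levels $1,\dots,L-1$. At a branching junction the children contribute $\sum p\,\sqrt P\,y_{j+1}=\sqrt P\,y_{j+1}$, so the condition is Eq.~\eqref{rec}. On the three modified sites, after division by $\rho\sqrt P$, the conditions are
\begin{equation}
\frac{y_j}{\rho}+\tilde v_{j+1}\tilde y_{j+1}+\tilde y_{j+2}=0,\qquad
\tilde y_{j+1}+\tilde v_{j+2}\tilde y_{j+2}+y_{j+3}=0,\qquad
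\tilde y_{j+2}+\tilde v_{j+3}y_{j+3}+y_{j+4}=0 .
\end{equation}
They hold identically after substituting $y_j=-v_{j+1}y_{j+1}-y_{j+2}$, $y_{j+4}=-v_{j+3}y_{j+3}-y_{j+2}$ and $y_{j+2}=-(y_{j+1}+y_{j+3})/v_{j+2}$. Every other interior node has one parent and one child with the same $P$, so the condition there is again Eq.~\eqref{rec}.

On levels $0$ and $L$ we use Eq.~\eqref{ends} and our choice of $v_0$ and $v_L$. For the lifts $\Psi_{\rm b}$ and $\Psi_{\rm s}$ of $y^{\rm b}$ and $y^{\rm s}$, this gives the exact identities
\begin{equation}\label{exact}
H_u\Psi_{\rm b}=J\ket{\rm S},\qquad H_u\Psi_{\rm s}=J\ket{\rm b}.
\end{equation}
Each interior level contributes $O(\beta^{-2})$ to the squared norm of a lift. This includes the modified levels, on which $\sum_\gamma P(\gamma)/\rho^2\le2$. Hence
\begin{equation}\label{close}
\|\Psi_{\rm b}-\ket{\rm b}\|+\|\Psi_{\rm s}-\ket{\rm S}\|\le C\sqrt L/\beta=C\varepsilon .
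\end{equation}

\subsection*{Time evolution}

Let $R_0$ map the standard basis of $\mathbb C^2$ to $(\ket{\rm b},\ket{\rm S})$, and let $R$ map it to $(\Psi_{\rm b},\Psi_{\rm s})$. Put
\begin{equation}
H_\Delta=H_u+\frac\Delta L\,\hat\jmath,\qquad H_2=\begin{pmatrix}0&J\\J&\Delta\end{pmatrix}.
\end{equation}
Equation~\eqref{exact} gives $H_\Delta R-RH_2=(R_0-R)H_2+(\Delta/L)\,\hat\jmath\,(R-R_0)$. By Eq.~\eqref{close}, this has norm at most $C\varepsilon\omega$. Duhamel's formula then yields $\|e^{-iH_\Delta t}R_0-R_0e^{-iH_2t}\|\le C\varepsilon(1+\omega|t|)$.

For $k\ge d^{5/4}\varepsilon^{-3/2}$, the potential in $H_\Delta$ is bounded by $C\Omega(\beta+d)\le V/200$, so Result~1 applies. Replacing $H_\Delta$ by $H$ costs at most $2\|W-1\|+\xi|t|$. Here $\|W-1\|\le C\varepsilon$ and $\xi/|J|\le Cd^{5/2}/(k\varepsilon)^2\le C\varepsilon$. For all real $t$ we thus have
\begin{equation}\label{final}
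\|e^{-iHt}R_0-R_0e^{-iH_2t}\|\le C\varepsilon(1+\omega|t|).
\end{equation}
Apply this to $\ket{\rm b}$ at time $-t$ and take the overlap with $\ket\phi$. Since $\braket{{\rm b}|\phi}=0$, we obtain Eq.~\eqref{rabi}. For $\Delta=0$ and $t=T$, Eq.~\eqref{final} shows that $\ket{\rm S}$ and $\ket{\rm b}$ are exchanged up to a phase and an error $C\varepsilon$ in norm. The failure probability is at most $C\varepsilon^2$. This proves Result~3.

\subsection*{A single string on the Kagome array}

Fix one string, and treat all pairs of its atoms as near. Use Eq.~\eqref{h} along it, with $U=u=\kappa v_j$. There are no siblings and no far pairs. Consecutive atoms advance by $\sqrt3/2$ horizontally, so atoms $m$ steps apart are again at distance at least $\sqrt3\,m/2$. For configurations supported on the string, Eq.~\eqref{gap} therefore holds unless they are initial segments, and Eq.~\eqref{diag} holds with zero error.

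For every other atom take $h_\ell=V+\sum_{\ell'\ne\ell}V_{\ell\ell'}$. Flipping any set of these atoms raises $E$ by at least $V$ per atom. Equation~\eqref{sw} now reduces $H$ to the chain with error $CN\Omega^2/V$. For $V/\Omega\ge LN\varepsilon^{-3}$ this is at most $C\varepsilon|J|$, and also $|u|\le V/200$ and $\|W-1\|\le C\varepsilon$. The derivation of Eq.~\eqref{final} applies with $P=1$, which proves Result~4(i).

\subsection*{Superpositions on the Kagome array}

A string is a word of $d$ letters, up or down. Exchanging two adjacent unequal letters flips the six atoms of one hexagon. Relative to its center, the occupations change by $\pm1$ at $(\sqrt3/2,\pm\frac12)$ and $(-\sqrt3/2,\pm\frac12)$, and by $\mp1$ at $(0,\pm1)$. Two consecutive such pairs of letters belong to hexagons displaced by $(2\sqrt3,0)$. Summing the 36 pairs of atoms, with $g_r=r^{-3}$, the interaction between the two patterns is
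\begin{equation}
K=2V\left(g_3-g_4-2g_7+2g_9+3g_{12}-2g_{13}-g_{16}-2g_{19}+2g_{21}+g_{27}-g_{28}\right)>0.037\,V.
\end{equation}

Let $E_{\rm b}$ be the classical energy of $\ket{\rm b}$. We show that, for any detunings, at most a fraction $C/\sqrt d$ of the strings have $|E-E_{\rm b}|<K/8$. The argument follows Erd\H{o}s's treatment of the Littlewood--Offord problem~\cite{Erdos}.

Mark a block of four consecutive letters in every $m_0$ letters, where $m_0$ is a large absolute constant. Call a block \emph{free} if each of its two halves consists of unequal letters. Condition on which blocks are free and on all letters outside the free blocks. Each free block $i$ then carries two independent uniform signs $\eta_i,\eta'_i$, which give the orders of its halves. The occupations are affine in these signs, so
\begin{equation}
E={\rm const}+\sum_i\Big(\alpha_i\eta_i+\alpha'_i\eta'_i+\frac K4\eta_i\eta'_i\Big)+\text{couplings between different blocks}.
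\end{equation}
The detunings enter only the constant and the fields $\alpha_i,\alpha'_i$. The couplings of one sign to all other blocks have moduli summing to $O(Vm_0^{-6})$, which is at most $K/8$ for large $m_0$.

Call a free block \emph{active} if $|\alpha'_i+K\eta_i/4|\ge K/4$. This holds for at least one value of $\eta_i$. Fix all $\eta_i$, and the $\eta'_i$ of the inactive blocks. Turning an active $\eta'_i$ to the sign of $\alpha'_i+K\eta_i/4$ raises $E$ by at least $K/2-K/4=K/4$. The assignments of the $r$ active signs with $|E-E_{\rm b}|<K/8$ therefore form an antichain. By Sperner's theorem, an antichain has at most $\binom{r}{\lfloor r/2\rfloor}\le2^r/\sqrt{r+1}$ elements.

For independent fair letters, a block is free with probability $1/4$. So $r$ dominates a binomial variable with $\lfloor d/m_0\rfloor$ trials and success probability $1/8$, and $r\ge cd$ except with probability $Ce^{-cd}$. Conditioning on $d_0=d_1$ multiplies this probability by at most $d+1$ and leaves the signs uniform. The bound $C/\sqrt d$ follows.

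Finally, let $\Pi$ project onto the configurations with $|E-E_{\rm b}|<K/8$, so that $\|\Pi\ket{\rm S}\|\le Cd^{-1/4}$. Let $\ket\chi=e^{iHt}\ket{\rm b}$. The drive has norm $N\Omega/2$, so $\|(H-E_{\rm b})\chi\|=\|(H-E_{\rm b})\ket{\rm b}\|\le N\Omega/2$, and hence $\|(E-E_{\rm b})\chi\|\le N\Omega$. It follows that $\|(1-\Pi)\chi\|\le8N\Omega/K$, and
\begin{equation}
|\braket{\chi|{\rm S}}|\le Cd^{-1/4}+8N\Omega/K .
\end{equation}
Squaring gives Eq.~\eqref{nogo} and proves Result~4(ii).

\begin{thebibliography}{99}
\bibitem{GC} D. Gonz\'alez-Cuadra \emph{et al.}, Observation of string breaking on a (2+1)D Rydberg quantum simulator, Nature \textbf{642}, 321 (2025); arXiv:2410.16558.
\bibitem{Cochran} T. A. Cochran \emph{et al.}, Nature \textbf{642}, 315 (2025).
\bibitem{De} A. De \emph{et al.}, arXiv:2410.13815.
\bibitem{Tian} Y. Tian, N. S. Srivatsa, K. Xu, J. J. Osborne, U. Borla, and J. C. Halimeh, arXiv:2508.05736.
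\bibitem{Joshi} R. Joshi \emph{et al.}, arXiv:2604.07436.
\bibitem{Bombieri} L. Bombieri, T. V. Zache, H. Pichler, and D. Gonz\'alez-Cuadra, arXiv:2602.06123.
\bibitem{Tsui} T.-C. Tsui \emph{et al.}, Direct spatiotemporal observation of spinons on a Rydberg quantum simulator, arXiv:2612.10596.
\bibitem{Surace} F. M. Surace \emph{et al.}, Phys. Rev. X \textbf{10}, 021041 (2020).
\bibitem{BR} W. F. Brinkman and T. M. Rice, Phys. Rev. B \textbf{2}, 1324 (1970).
\bibitem{Ostmann} M. Ostmann, M. Marcuzzi, J. Min\'a\v{r}, and I. Lesanovsky, arXiv:1802.00379.
\bibitem{Pichler} H. Pichler, S.-T. Wang, L. Zhou, S. Choi, and M. D. Lukin, arXiv:1809.04954.
\bibitem{Lorenzo} S. Lorenzo, T. J. G. Apollaro, A. Sindona, and F. Plastina, arXiv:1301.1774.
\bibitem{Lippner} G. Lippner and Y. Shi, Fast state transfer via loop weights, arXiv:2601.20237.
\bibitem{John} M. John \emph{et al.}, arXiv:2605.05841.
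\bibitem{SW} S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. \textbf{326}, 2793 (2011).
\bibitem{RK} D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. \textbf{61}, 2376 (1988).
\bibitem{DS} P. Diaconis and D. Stroock, Ann. Appl. Probab. \textbf{1}, 36 (1991).
\bibitem{Erdos} P. Erd\H{o}s, Bull. Amer. Math. Soc. \textbf{51}, 898 (1945).
\end{thebibliography}

\end{document}
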